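\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\hp}{\hat{\mathbf{p}}}
\newcommand{\hy}{\hat{\mathbf{y}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{THE EXACT TWO-BODY FORCE OF DGP MODIFIED GRAVITY IN THE SOLAR SYSTEM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve in closed form the nonlinear field equation of Dvali-Gabadadze-Porrati (DGP) gravity for two point masses of any ratio, deep inside their Vainshtein radii, and prove that the solution is unique. The known test-particle precessions are multiplied by an explicit factor which falls from $1$ to $8/(3\pi)$ as the masses become equal. This factor was previously known only from numerical fits. We also obtain the leading effect of the Sun on the DGP force between a planet and its satellite, which makes the node precess.
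\end{abstract}

\section{The DGP picture for two bodies}

The DGP model \cite{DGP} confines matter to a four-dimensional brane and lets gravity leak into a flat fifth dimension beyond a crossover scale $r_0$. Well inside the Vainshtein radius $r_\star=(2GMr_0^2/c^2)^{1/3}$ of a mass $M$, a test particle obeys General Relativity up to the small acceleration \cite{Gru,LS,DGZ}
\begin{equation}\label{test}
\mathbf a_{\rm DGP}=\mp\frac{c}{2r_0}\sqrt{\frac{GM}{r}}\,\hat{\mathbf r}.
\end{equation}
Upper signs refer throughout to the normal cosmological branch and lower signs to the self-accelerated one.

Planets and moons are not test particles, because their own Vainshtein radii far exceed their orbits. The extra acceleration is $-\nabla\phi/2$, where the brane-bending field obeys the quasi-static equation \cite{KS,HHKS}
\begin{equation}\label{full}
3\alpha\nabla^2\phi+\frac{r_0^2}{c^2}\left[(\nabla^2\phi)^2-\partial_i\partial_j\phi\,\partial_i\partial_j\phi\right]=8\pi G\rho ,
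\end{equation}
and $\alpha$ is fixed by the cosmological background. Up to constants, this is also the equation of the cubic Galileon. We work in the approximation that gives Eq.~(\ref{test}): the bodies are pointlike, and the linear term, of relative size $(r/r_\star)^{3/2}$, is dropped. With $\phi=\pm(c\sqrt G/r_0)\,u$ and $H_{ij}=\partial_i\partial_ju$, we are left with
\begin{equation}\label{s2}
\sigma_2(H)\equiv\tfrac12\left[(\tr H)^2-\tr H^2\right]=4\pi\rho .
\end{equation}
One mass gives $u=2\sqrt{M|\vx|}$. For masses $m_1,m_2$ at $\vx_1,\vx_2$, with $M=m_1+m_2$, we seek a continuous $u$ such that
\begin{itemize}
\item[(a)] away from the bodies $u$ is $C^2$, $\sigma_2(H)=0$ and $\tr H\ge0$;
\item[(b)] $u(\vx)-u(\vx_a)\sim2\sqrt{m_a|\vx-\vx_a|}$ as $\vx\to\vx_a$, for $a=1,2$;
\item[(c)] $u-2\sqrt{M|\vx|}$ tends to a constant at infinity.
\end{itemize}
The inequality in (a) selects the same root of the quadratic equation as the one-body field. Condition (c) says that the pair is isolated.

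\section{The testable effects and their size}

For a test particle, Lue and Starkman in Ref.~\cite{LS} found a secular precession of the pericentre $\omega$. Iorio in Refs.~\cite{Io05,Io06} included the eccentricity $e$ to second order and added the drift of the mean anomaly $\mathcal M$,
\begin{equation}\label{old}
\dot\omega\approx\mp\frac{3c}{8r_0}\Big(1-\frac{13}{32}e^2\Big),\qquad
\dot{\mathcal M}\approx\pm\frac{11c}{8r_0}\Big(1-\frac{39}{352}e^2\Big),
\end{equation}
with no motion of the node $\Omega$. The power-law formula of Adkins and McDonnell in Ref.~\cite{AM} gives the test-particle $\dot\omega$ for every $e$.

The closest work on finite masses is that of Hiramatsu, Hu, Koyama and Schmidt in Ref.~\cite{HHKS}. They solved Eq.~(\ref{full}) numerically and fitted the fractional change $Q$ of the force on the lighter body by
\begin{equation}\label{fit}
Q\approx-0.56\,(m_2/m_1)^{0.6},\qquad m_2/m_1\lesssim0.1 .
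\end{equation}
They also gave the rough estimate $Q\sim-\frac38(m_2/m_1)^{2/3}$. Andrews, Chu and Trodden in Ref.~\cite{ACT} studied perturbation theory about the field of the Sun. Kuntz in Ref.~\cite{Ku} described screened binaries by a coefficient depending on the mass ratio, which he computed numerically. White et al.\ in Ref.~\cite{Wh} computed the Sun-Earth-Moon field numerically. To our knowledge, no exact solution of (a)--(c) has been given.

Our main result is that (a)--(c) have exactly one solution, up to an additive constant, and that it is elementary in parametric form. Put $\nu=m_2/M$ and define $\chi\in(0,\pi)$ by
\begin{equation}\label{chi}
S(\chi)=\nu,\qquad S(t)\equiv\frac{t-\sin t\cos t}{\pi}=\frac2\pi\int_0^t\sin^2t'\,\dd t' .
\end{equation}
At separation $r$, the extra relative acceleration of the two bodies is
\begin{equation}\label{main}
\boxed{\;\mathbf a=\mp\B\,\frac{c}{2r_0}\sqrt{\frac{GM}{r}}\,\hat{\mathbf r},\qquad
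\B=\frac{f}{\nu(1-\nu)},\qquad f=\frac{2\sin^3\chi}{3\pi}.\;}
\end{equation}
The factor $\B$ is symmetric in the two masses. It decreases strictly from $1$ at $\nu=0$ to $8/(3\pi)\approx0.849$ at $\nu=1/2$. For small $\nu$,
\begin{equation}\label{series}
\B=\frac{1-\frac3{10}\tau-\frac3{280}\tau^2+O(\tau^3)}{1-\nu},\qquad\tau=\Big(\frac{3\pi\nu}{2}\Big)^{2/3}.
\end{equation}
To first order in $1/r_0$, for all masses and all $e<1$, Eq.~(\ref{old}) is replaced by
\begin{equation}\label{rates}
\dot\omega=\mp\frac{3c}{8r_0}\,\B\sqrt{1-e^2}\;\mathcal E_1,\qquad
\dot{\mathcal M}=\pm\frac{c}{r_0}\,\B\Big[\mathcal E_0+\frac38(1-e^2)\,\mathcal E_1\Big],
\end{equation}
where $\mathcal E_0={}_2F_1(-\frac34,-\frac14;1;e^2)$ and $\mathcal E_1={}_2F_1(\frac14,\frac34;2;e^2)$. The fractional reduction of both rates is listed below, each pair being treated as isolated.
\begin{center}
\begin{tabular}{lcc}
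\hline
Pair & $\nu$ & $1-\B$\\
\hline
Sun--Mars & $3.23\times10^{-7}$ & $3.9\times10^{-5}$\\
Sun--(Earth+Moon) & $3.04\times10^{-6}$ & $1.7\times10^{-4}$\\
Sun--Saturn & $2.86\times10^{-4}$ & $3.4\times10^{-3}$\\
Sun--Jupiter & $9.54\times10^{-4}$ & $7.2\times10^{-3}$\\
Earth--Moon & $0.01215$ & $0.033$\\
Pluto--Charon & $0.11$ & $0.10$\\
Equal masses & $1/2$ & $0.151$\\
\hline
\end{tabular}
\end{center}

The simulations of Ref.~\cite{HHKS} offer an independent check, since their statistic is $Q=\B\sqrt{1-\nu}-1$. For $m_2/m_1=1/80$ and $1/10$ we find $Q=-0.039$ and $-0.134$, while the fit (\ref{fit}) gives $-0.040$ and $-0.141$. The true small-mass law is
\[
Q\sim-\frac3{10}\Big(\frac{3\pi}2\Big)^{2/3}\nu^{2/3}\approx-0.843\,\nu^{2/3}.
\]
The exponent is therefore $2/3$, as in their rough estimate, but the coefficient is more than twice as large. Extrapolated to Mars, the fit overshoots by about $80\%$.

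The exact field also determines how the Sun, at distance $R$, alters the force between a planet and its satellite. Let $M$ be the mass of this pair, $\mu=m_1m_2/M$, and $\Theta$ the angle between its axis and the direction of the Sun. The DGP interaction energy is
\begin{equation}\label{tide}
V=\pm\B\mu\,\frac{c}{r_0}\sqrt{GMr}\,\Big[1-\frac rL\,P_2(\cos\Theta)\Big],\qquad
L\simeq10\Big(\frac2{3\pi}\Big)^{2/3}\Big(\frac M{M_\odot}\Big)^{1/3}R ,
\end{equation}
where $P_\ell$ are the Legendre polynomials. Unlike Eq.~(\ref{main}), this is a perturbative result. It is of first order in $r/L$, though it holds for any $m_2/m_1$. A circular orbit of radius $a$, inclined by $I$ to the circular heliocentric orbit, acquires the direct nodal rate
\begin{equation}\label{node}
\dot\Omega=\mp\frac{3c}{4r_0}\,\B\,\frac aL\cos I .
\end{equation}
For the Moon $L\approx7.7\times10^6$ km and $a/L\approx0.050$, so that $\dot\Omega$ is about one tenth of the Lue-Starkman rate. Cross terms with the Newtonian solar perturbation are not included in Eqs.~(\ref{rates}) and (\ref{node}). An analysis of lunar ranging should therefore integrate Eq.~(\ref{tide}) along with the other forces.

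As for measurability, $3c/8r_0\approx5\times10^{-4}$ arcseconds per century for $r_0=5$ Gpc. Battat, Stubbs and Chandler in Ref.~\cite{BSC} bounded a common planetary precession by $0.02$ arcseconds per century. Our corrections are much smaller than this. They fix the signal to be searched for, and we claim no new bound on $r_0$.

\section{The two-body field and its uniqueness}

Equation~(\ref{s2}) is scale covariant, with $u$ scaling as $\sqrt{Mr}$. We may thus set $M=r=1$ and put body 2 at the origin and body 1 at the unit vector $\vk$ of the $z$ axis.

The construction uses three known ideas. First, the Legendre transform $\vp=\nabla u$, $w=\vp\cdot\vx-u$ turns $\sigma_2(H)=0$ locally into Laplace's equation for $w(\vp)$; see Curtright, Fairlie and Alshal in Ref.~\cite{CFA}. Second, each body corresponds to $\vp=\infty$, which suggests a two-sheeted $\vp$ space branched along a circle. The Green function of such a space goes back to Sommerfeld and Hobson \cite{So,Ho}, and is $\psi/(\pi p)$ in the notation below. Third, the square-root singularity on the circle can be cancelled by adding spheroidal harmonics, as Yan does in Ref.~\cite{Yan} for two-valued harmonic functions of quadratic growth. These ideas only motivate the formulas, which we verify directly.

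Describe the three-sphere by a polar angle $\beta\in[0,\pi]$ and a unit vector $\vn=\vn_\perp+n_z\vk$. Let $\psi\in[0,\pi]$ be the angular distance from the point $Z_0=(\beta=\chi,\ \vn=\vk)$, so that
\begin{equation}
\cos\psi=\cos\beta\cos\chi+n_z\sin\beta\sin\chi .
\end{equation}
Let $\Sigma$ be the sphere with the three points $Z_2$ ($\beta=0$), $Z_1$ ($\beta=\pi$) and $Z_\infty$ ($\psi=\pi$) removed. On $\Sigma$ define
\begin{equation}\label{p}
\vp=\frac{\sin\chi}{\sin\beta}\,(\vn_\perp+n_z\cos\beta\,\vk)-\cos\chi\,\vk,\qquad p=|\vp| .
\end{equation}
These are oblate spheroidal coordinates: each hemisphere, $\beta<\pi/2$ or $\beta>\pi/2$, covers once the complement of a disc contained in $p\le1$. The solution is
\begin{equation}\label{sol}
\boxed{\;\vx=S(\psi)\,\frac{\vp}{p^3}+S(\beta)\,\vk,\qquad
u=\frac2\pi\Big(\frac\psi p-\beta\cos\chi\Big).\;}
\end{equation}

\paragraph{The gradient.}
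Substitution of Eq.~(\ref{p}) gives
\begin{equation}\label{id}
p\sin\beta=\sin\psi,\qquad p_z\sin^2\beta=\cos\beta\cos\psi-\cos\chi .
\end{equation}
Hence $\psi/p=\sin\beta\,(\psi/\sin\psi)$ and
\begin{equation}
\frac{S(\psi)}{p^3}=\frac{2\sin^3\beta}{3\pi}\,\Lambda,\qquad
\Lambda=\frac3{\sin^3\psi}\int_0^\psi\sin^2t\,\dd t>0 .
\end{equation}
Both $\psi/\sin\psi$ and $\Lambda$ are even and analytic for $|\psi|<\pi$, so they are smooth functions of $\cos\psi$. Thus $\vx$ and $u$ are smooth on all of $\Sigma$, including $Z_0$. Differentiating Eq.~(\ref{sol}) and using Eq.~(\ref{id}),
\begin{equation}\label{contact}
\dd u-\vp\cdot\dd\vx=\frac2\pi\cos\psi\;\dd\Big(\frac{\sin\psi}{p}-\sin\beta\Big)=0 .
\end{equation}

\paragraph{The Jacobian.}
Put
\begin{equation}
D=|\cos\psi\,\vk+\cos\beta\,\vp|^2=\sin^2\chi\,(\cot^2\beta+n_z^2).
\end{equation}
For a suitable orientation of $\Sigma$, Eq.~(\ref{p}) gives
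\begin{equation}\label{vol}
\dd^3p=\frac{D\sin\chi}{\sin^2\beta}\,\dd\beta\,\dd^2n .
\end{equation}
So $\vp$ is a local coordinate except on the circle $C=\{\beta=\pi/2,\ n_z=0\}$. Away from $C$ and $Z_0$, the $\vp$-gradients of Eq.~(\ref{id}) read
\begin{align*}
\cos\psi\,\nabla_p\psi-p\cos\beta\,\nabla_p\beta&=\sin\beta\,\hp,\\
p\cos\beta\,\nabla_p\psi+(\cos\psi+2p_z\cos\beta)\,\nabla_p\beta&=-\sin\beta\,\vk .
\end{align*}
This system has determinant $D$, and its solution is
\begin{align*}
\nabla_p\psi&=\frac{\sin\beta}{D}\big[(\cos\psi+2p_z\cos\beta)\,\hp-p\cos\beta\,\vk\big],\\
\nabla_p\beta&=-\frac{\sin\beta}{D}\big[p\cos\beta\,\hp+\cos\psi\,\vk\big].
\end{align*}
The matrix $W=\partial\vx/\partial\vp$ is therefore
\begin{align}
W&=\frac{2\sin^3\beta}{3\pi}\Big[\Lambda\,(\mathbf 1-3\,\hp\hp)+\frac3D\,K\Big],\label{W}\\
K&=(\cos\psi+2p_z\cos\beta)\,\hp\hp-p\cos\beta\,(\hp\vk+\vk\hp)-\cos\psi\,\vk\vk .\nonumber
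\end{align}
It is symmetric and traceless.

Write $\vk=\cos\theta\,\hp+\sin\theta\,\mathbf t$, where $\mathbf t$ is a unit vector orthogonal to $\hp$. The only nonzero components of $K$ are
\[
K_{pp}=-K_{tt}=\cos\psi\sin^2\theta,\qquad
K_{pt}=K_{tp}=-\sin\theta\,(p\cos\beta+\cos\psi\cos\theta),
\]
and they satisfy $K_{pp}^2+K_{pt}^2=D\sin^2\theta$. It follows that
\begin{equation}\label{det}
D\det W=-\Big(\frac{2\sin^3\beta}{3\pi}\Big)^3\Lambda\,\Big[2\Lambda^2D+9\,(1-\Lambda\cos\psi)\sin^2\theta\Big].
\end{equation}
Since the cosine decreases on $[0,\pi]$,
\[
\Lambda\cos\psi\le\frac3{\sin^3\psi}\int_0^\psi\sin^2t\cos t\,\dd t=1 .
\]
The bracket in Eq.~(\ref{det}) extends continuously to $Z_0$, where $\Lambda\cos\psi=1$, and it is positive wherever $D>0$. On $C$ we have $\psi=\pi/2$ and $\sin^2\theta=\sin^2\chi$, so it is positive there too. By Eq.~(\ref{vol}) and continuity, the Jacobian of $\vx:\Sigma\to\mathbb R^3$ vanishes nowhere.

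\paragraph{The three ends.}
At $Z_2$ and $Z_1$ we have $p\to\infty$, while $\psi$ tends to $\chi$ and $\pi-\chi$ respectively. Since $S(\chi)=m_2$ and $S(\pi-\chi)=m_1$, Eqs.~(\ref{sol}) and (\ref{id}) give
\begin{equation}\label{ends}
\vx-\vx_a=\frac{m_a\hp}{p^2}+O(p^{-3}),\qquad u={\rm const}+\frac{2m_a}{p}+O(p^{-2}).
\end{equation}
At $Z_\infty$ we have $p\to0$, $\beta=\pi-\chi+O(p)$ and $\pi-\psi=p\sin\chi+O(p^2)$. Hence
\begin{equation}\label{endinf}
\vx=\frac{\hp}{p^2}+m_1\vk+O(p),\qquad u=\frac2p+{\rm const}+O(p).
\end{equation}

\paragraph{The field is single valued.}
By Eqs.~(\ref{ends}) and (\ref{endinf}), $\vx$ extends to a continuous map from the three-sphere to $\mathbb R^3\cup\{\infty\}$, which sends $Z_1,Z_2,Z_\infty$ to $\vx_1,\vx_2,\infty$. Over $U=\mathbb R^3\setminus\{\vx_1,\vx_2\}$ it is a proper local diffeomorphism, and hence a covering. The preimage of $U$ is connected, because it contains the connected dense set $\vn_\perp\ne0$, on which $\vx_\perp\neq0$. Since $U$ is simply connected, the covering is one to one.

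No point of $\Sigma$ is sent to $\vx_a$. Otherwise a neighbourhood of that point would cover a neighbourhood of $\vx_a$, which is also reached from points near $Z_a$, against injectivity. Thus $\vx:\Sigma\to U$ is a diffeomorphism, and $u$ is a smooth function on $U$.

By Eq.~(\ref{contact}), $\nabla u=\vp$, so that $H=W^{-1}$ away from $C$ and $Z_0$. There
\begin{equation}
\sigma_2(H)=\frac{\tr W}{\det W}=0,\qquad
\tr H=\frac{\sigma_2(W)}{\det W}=-\frac{\tr W^2}{2\det W}>0 .
\end{equation}
By continuity (a) holds on all of $U$. Conditions (b) and (c) follow from Eqs.~(\ref{ends}) and (\ref{endinf}).

\paragraph{The field is unique.}
We adapt the usual comparison argument for Hessian equations \cite{CNS}. Condition (a) is equivalent to $\tr H=\|H\|$, where $\|H\|^2=\tr H^2$. Let $u$ and $\tilde u$ satisfy (a)--(c), with the constants in (c) set to zero. For $\epsilon>0$, consider
\[
\Phi=(1+\epsilon)u+\epsilon|\vx|^2-\tilde u
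\]
on a large closed ball. By (b), $\Phi-\Phi(\vx_a)\sim2\epsilon\sqrt{m_a|\vx-\vx_a|}>0$, so $\Phi$ has no maximum at a body. At any other interior maximum we would have $\tilde H=(1+\epsilon)H+2\epsilon\mathbf 1+N$, with $N$ positive semidefinite. Then
\[
\|\tilde H\|\le(1+\epsilon)\tr H+2\sqrt3\,\epsilon+\tr N<\tr\tilde H ,
\]
which contradicts (a). The maximum therefore lies on the boundary. Letting $\epsilon\to0$ and then enlarging the ball, (c) gives $u\le\tilde u$. Exchanging the two functions gives $u=\tilde u$.

\section{The force and the secular rates}

\paragraph{The field near a body.}
The function $w=\vp\cdot\vx-u$ has $\nabla_pw=\vx$, so it is harmonic by Eq.~(\ref{W}). On the sheet $\beta<\pi/2$ it is axisymmetric and vanishes at $p=\infty$. Since $u=p\,\partial_pw-w$, for $p>1$ we have
\[
w=\sum_{\ell\ge0}\frac{w_\ell P_\ell(\cos\theta)}{p^{\ell+1}},\qquad
u=-\sum_{\ell\ge0}\frac{(\ell+2)\,w_\ell P_\ell(\cos\theta)}{p^{\ell+1}} .
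\]
The coefficients can be read off on the axis $\vn=\vk$, $\beta<\chi$. There $\theta=0$, $\psi=\chi-\beta$ and $\cot\beta=(p+\cos\chi)/\sin\chi$, so that
\[
u=\frac2\pi\Big[\frac\chi p-\Big(\frac1p+\cos\chi\Big)\beta\Big],\qquad
\beta=\sum_{j\ge1}\frac{b_j}{p^j},\qquad b_j=(-1)^{j-1}\frac{\sin j\chi}{j}.
\]
Thus $w_0=-\nu$, and $(\ell+2)w_\ell=\frac2\pi(b_\ell+b_{\ell+1}\cos\chi)$ for $\ell\ge1$. In particular $w_1=f$ and $w_2=-f\cos\chi$.

The shift $\mathbf q=\vp-\vg$, with $\vg=-(f/\nu)\vk$, removes the dipole:
\begin{equation}\label{kappa}
w=-\frac\nu q+\frac{2\nu^2\kappa}{q^3}P_2(\hat{\mathbf q}\cdot\vk)+O(q^{-4}),\qquad
\kappa(\nu)=\frac{f\,(f-\nu\cos\chi)}{2\nu^3}.
\end{equation}
Let $\vy=\vx-\vx_2$. To first order, a change of $w$ at fixed $\mathbf q$ produces the opposite change of $u$ at fixed $\vy$, evaluated at $\mathbf q=\sqrt{\nu/y}\,\hy$. Hence
\begin{equation}\label{near}
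u=\vg\cdot\vy+2\sqrt{\nu y}\,\big[1-\kappa\,y\,P_2(\hy\cdot\vk)\big]+O(y^2).
\end{equation}
This expansion may be differentiated term by term, because the map $(1/q,\hat{\mathbf q})\mapsto(\sqrt{y/\nu},\hy)$ is analytic and tangent to the identity at $1/q=0$.

\paragraph{The force.}
The tensor $A=(\tr H)\mathbf 1-H$ is divergence free, and $2\sigma_2(H)=\nabla\cdot(A\nabla u)$. Equation~(\ref{s2}) then implies
\begin{equation}
4\pi\rho\,\partial_iu=\partial_jT_{ij},\qquad
T_{ij}=\tfrac12\,\partial_iu\,A_{jl}\,\partial_lu-\tfrac14|\nabla u|^2A_{ij}.
\end{equation}
So $4\pi\int\rho\nabla u\,\dd^3x$, taken over one body, equals the flux of $T$ through any surface enclosing that body alone. This flux defines the force on a point mass, with no subtraction of a self-force.

We evaluate it on a small sphere with Eq.~(\ref{near}). The spherical term $2\sqrt{\nu y}$ alone gives no flux, by symmetry. The terms quadratic in $\vg$, and those containing $\kappa$ or the remainder, are $O(y^{-3/2})$, so their flux vanishes as $y\to0$. With $A\hy=2\sqrt\nu\,y^{-3/2}\hy$ at leading order, the terms of $T\hy$ linear in $\vg$ are
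\[
\frac\nu{y^2}\big[\vg+(\vg\cdot\hy)\hy-(\vg\cdot\hy)\hy\big]=\frac{\nu\vg}{y^2}.
\]
The flux is $4\pi\nu\vg=-4\pi f\vk$. Restoring units, the force on body 2 is
\begin{equation}\label{force}
\mathbf F_2=\pm\frac{c}{2r_0}\,fM\sqrt{\frac{GM}{r}}\;\vk .
\end{equation}
Exchanging the bodies sends $\chi\to\pi-\chi$ and $\vk\to-\vk$, and leaves $f$ unchanged. By uniqueness, $\mathbf F_1=-\mathbf F_2$. Dividing by $\mu=\nu(1-\nu)M$, with $\hat{\mathbf r}=-\vk$, proves Eq.~(\ref{main}).

\paragraph{The dependence on the masses.}
Let a prime denote $\dd/\dd\nu$. Equation~(\ref{chi}) gives
\[
f'=\cos\chi,\qquad f''=-\frac{\pi}{2\sin\chi},\qquad\chi=\tau^{1/2}\Big[1+\frac\tau{15}+O(\tau^2)\Big].
\]
Hence $f'=1-\tau/2-\tau^2/40+O(\tau^3)$, which integrates to Eq.~(\ref{series}). It also follows that $\kappa\sim\tau/(10\nu)$ as $\nu\to0$.

The derivative $\B'$ has the sign of $h_1=\nu(1-\nu)f'-(1-2\nu)f$, which vanishes at $\nu=0$ and at $\nu=1/2$. With $t=\pi-2\chi$ we find
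\[
h_1'=\frac{\pi h_2}{2\sin\chi},\qquad
h_2=\frac{8\sin^4\chi}{3\pi^2}-\nu(1-\nu),\qquad
\pi h_2'=\frac53\sin t-t .
\]
As $\nu$ runs from $0$ to $1/2$, $h_2'$ is first negative and then positive. The same holds for $h_2$, since $h_2(0)=0$ and $h_2(1/2)=8/(3\pi^2)-1/4>0$. So $h_1$ first decreases and then increases, and it is negative on $(0,1/2)$. This proves that $\B$ decreases strictly.

\paragraph{The rates.}
Let $a$ be the semimajor axis, $n_K$ the Keplerian mean motion and $E$ the eccentric anomaly. The disturbing function of Eq.~(\ref{main}) is $\mp\B(c/r_0)\sqrt{GMr}$. Its average over an orbit is
\[
\mathcal R=\mp\B\frac c{r_0}n_Ka^2\int_0^{2\pi}(1-e\cos E)^{3/2}\frac{\dd E}{2\pi}=\mp\B\frac c{r_0}n_Ka^2\,\mathcal E_0 .
\]
We have $\mathcal R\propto a^{1/2}$ and $\dd\mathcal E_0/\dd e=\frac38e\,\mathcal E_1$. With the Keplerian part of $\dot{\mathcal M}$ omitted, Lagrange's equations
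\[
\dot\omega=\frac{\sqrt{1-e^2}}{n_Ka^2e}\frac{\partial\mathcal R}{\partial e},\qquad
\dot{\mathcal M}=-\frac2{n_Ka}\frac{\partial\mathcal R}{\partial a}-\frac{1-e^2}{n_Ka^2e}\frac{\partial\mathcal R}{\partial e}
\]
give Eq.~(\ref{rates}). Setting $\B=1$ and expanding to order $e^2$ returns Eq.~(\ref{old}).

\section{The solar tide and the node}

We first need the far field of the pair. By Eq.~(\ref{endinf}), the harmonic function $w+1/p$ is bounded near $Z_\infty$, and hence regular there. Its linear term is $m_1p_z$. On the half axis $\theta=0$ issuing from $Z_\infty$ we have $\pi-\psi=\beta+\chi-\pi=\sum_{j\ge1}b_jp^j$. The coefficient of $p^2$ in $u$, which equals that in $w$, is then $-\frac2\pi(b_3+b_2\cos\chi)=f$. Thus
\[
w=-\frac1p+{\rm const}+m_1p_z+fp^2P_2(\cos\theta)+O(p^3).
\]
We invert the transform as before, restore units, and now measure $\vy$ from the centre of mass:
\begin{equation}\label{far}
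u=2\sqrt{My}+{\rm const}-\frac{J(\hy)}{y}+O(y^{-3/2}),\qquad J=f\sqrt M\,r^{3/2}P_2(\hy\cdot\vk).
\end{equation}

The rest of this section is a first-order matched expansion, for which we give no rigorous error bound. For $y\gg r$ the pair acts as one mass $M$, and it forms a two-body system with the Sun. Equation~(\ref{near}) applies to that system with $L=R/\kappa(\nu_\odot)$, where $\nu_\odot=M/(M+M_\odot)$. For small $\nu_\odot$ this is the length quoted in Eq.~(\ref{tide}).

In the overlap region $r\ll y\ll L$ the Sun therefore adds two terms to the field of the pair. The first is linear in $\vy$. It leaves Eq.~(\ref{s2}) unchanged and accelerates both bodies equally. The second is
\[
h\simeq y^{3/2}\,Y(\hy),\qquad Y=-\frac{2\sqrt M}{L}P_2(\hy\cdot\hat{\mathbf R}).
\]
It continues inward as a solution of the linearized equation $\nabla\cdot(A\nabla h)=0$, where $A$ is that of the isolated pair.

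The force due to $h$ can be found without solving this equation. Displace the two bodies, keeping their centre of mass fixed. The isolated field changes by $\delta u$, with $\nabla\cdot(A\nabla\delta u)=4\pi\delta\rho$. The virtual work against the tidal force is $\pm(c\sqrt G/2r_0)\int h\,\delta\rho\,\dd^3x$, and Green's identity gives
\[
4\pi\int h\,\delta\rho\,\dd^3x=\oint\big(h\,A\nabla\delta u-\delta u\,A\nabla h\big)\cdot\dd\mathbf S .
\]
On a large sphere $A\hy\simeq2\sqrt M\,y^{-3/2}\hy$, and $\delta u\simeq{\rm const}-\delta J/y$ by Eq.~(\ref{far}). The constant drops out because $A\nabla h$ has no net flux. What remains is
\[
2\sqrt M\Big(1+\frac32\Big)\oint Y\,\delta J\,\dd^2\hat y=4\pi\,\delta\big[fMr^{3/2}\,Y(\vk)\big],
\]
where we used $\oint Y\,P_2(\hy\cdot\vk)\,\dd^2\hat y=\frac{4\pi}5Y(\vk)$. The tidal energy is thus $\pm(c\sqrt G/2r_0)fMr^{3/2}Y(\vk)$. Adding the energy $\pm(c/r_0)fM\sqrt{GMr}$ of Eq.~(\ref{force}), and using $fM=\B\mu$, gives Eq.~(\ref{tide}).

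Finally, the average of $P_2(\cos\Theta)$ over the two circular orbits is $(3\cos^2I-1)/8$. Lagrange's equation $\dot\Omega=(n_Ka^2\sin I)^{-1}\partial\mathcal R/\partial I$, with $\mathcal R=-\langle V\rangle/\mu$, then gives Eq.~(\ref{node}).

\end{document}
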